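# Tunneling gap, tricriticality and molecular metastability in atom-molecule condensates with coherent three-body recombination

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-$N$ quantum behavior along the entire phase boundary of a two-mode atom-molecule condensate with Fano-Feshbach coupling, coherent three-body recombination (cTBR) and elastic collisions. On the first-order line we prove that the minimum gap is asymptotically $C_0\sqrt N e^{-\sigma N}$ for even particle number $N$ and $C_1Ne^{-\sigma N}$ for odd $N$. We obtain $\sigma$, $C_0$, $C_1$ and the quantum shift of the transition exactly, and they are elementary functions in the absence of collisions. At the tricritical point the spectrum converges to that of a sextic oscillator, and the gap closes as $N^{-1/2}$. The entanglement entropy grows as $\frac13\ln N$ on the second-order line, $\frac12\ln N$ at the tricritical point, and $\frac14\ln N$ in the balanced cat state. Outside an exponentially small set of detunings, the metastable molecular condensate survives for all times.

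---

Bose-condensed atoms and molecules can be interconverted coherently near a Fano-Feshbach resonance [1,2]. When the conversion involves only atom pairs, a continuous transition separates the molecular Bose-Einstein condensate (mBEC) from an atom-molecule mixture [3,4]. Its two-mode version has been characterized through entanglement, fidelity and gap scaling [5–7]. Sadhasivam *et al.* [8] showed that attractive elastic collisions can make such a reaction first order, and derived classical quartic and sextic normal forms for its sweep dynamics.

Motivated by signatures of cTBR in cesium [2], Bougas *et al.* [9] found that this process also changes the order of the transition. They derived the mean-field phase boundary. Their numerics indicated narrow avoided crossings, a tendency toward a cat state, and a long-lived mBEC. They left the analysis of the tricritical point open, and did not determine the large-$N$ laws for the gap, the entanglement or the lifetime.

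Related questions have been studied in collective spin and Dicke models. The mean-field critical and tricritical exponents are familiar there [10,11], and exponential gaps have been computed semiclassically [12,13]. Rigorous tunneling theory is available for smooth wells of differential and difference operators [14,15]. The mBEC, however, lies at the edge of the Fock ladder. There the hopping amplitudes change by a finite factor from site to site, and the ordinary discrete WKB approximation fails.

Here, we remove this obstacle by factoring out the Fock amplitudes of a squeezed state. This gives the first-order gap, including its prefactor, with a controlled error. We also prove the critical and tricritical scaling limits, the entanglement laws, and metastability for unlimited times. All results are analytical, and the proofs are in the Supplementary Material (SM).

***Phase transitions.*** We add elastic collisions to the Hamiltonian of Ref. [9],

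$$
\begin{aligned}
\hat H={}&\Delta\,\hat b^\dagger\hat b+\frac{g_2}{V^{1/2}}(\hat b^\dagger\hat a^2+{\rm h.c.})+\frac{g_3}{V^{3/2}}(\hat b^\dagger\hat a^\dagger\hat a^3+{\rm h.c.})\\
&+\frac{g_{AA}}{2V}\hat a^{\dagger2}\hat a^2+\frac{g_{MM}}{2V}\hat b^{\dagger2}\hat b^2+\frac{g_{AM}}{V}\hat a^\dagger\hat a\,\hat b^\dagger\hat b .
\end{aligned}\tag{1}
$$

The number $N=\hat a^\dagger\hat a+2\hat b^\dagger\hat b$ is conserved, and $n=N/V$ is the density. Energies are measured in units of $\varepsilon=g_2\sqrt{2n}$ and times in units of $\hbar/\varepsilon$. The dimensionless parameters are

$$
\gamma=\frac{g_3n}{g_2},\qquad u=\frac{n(4g_{AA}+g_{MM}-4g_{AM})}{8\varepsilon},
$$

$$
\lambda=-\frac{\Delta}{2\varepsilon}+\frac{2Ng_{AM}-(N-1)g_{MM}-2g_{AA}}{4V\varepsilon}.
$$

We assume $\gamma\ge0$ and $u>-1/2$. Without collisions, $u=0$ and the detuning of Ref. [9] is $\delta=-2\sqrt2\,\lambda$.

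Let $s=0$ for even $N$ and $s=1$ for odd $N$, and set $\nu=s+\frac12$. The states $|k\rangle$ contain $k=s,s+2,\dots,N$ free atoms, and $x=k/N$ is the atomic fraction. After $\hat b\to-\hat b$, and up to a constant, $\hat H/\varepsilon$ is the tridiagonal matrix

$$
K_{kk}=k(\lambda+ux),\qquad K_{k,k+2}=-t_k=-\tfrac12\sqrt{(k+1)(k+2)}\,f(x),\tag{2}
$$

where $f(x)=(1+\gamma x)\sqrt{1-x}$. We denote its eigenvalues by $E_0<E_1<\dots$ and its gap by $G=E_1-E_0$.

As $N\to\infty$, the ground state concentrates on the minima of

$$
e(x)=x[\lambda+ux-f(x)]=(\lambda-1)x+(\gamma_t-\gamma)x^2+\alpha x^3+O(x^4),\tag{3}
$$

with $\gamma_t=\frac12+u$ and $\alpha=(1+4\gamma)/8$. The transition occurs at $\lambda_c=\max_x[f(x)-ux]$. Since $f$ is strictly concave, the transition is continuous for $\gamma\le\gamma_t$, with $\lambda_c=1$. For $\gamma>\gamma_t$ the atomic fraction jumps from $0$ to $x_*$, where

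$$
\sqrt{1-x_*}=\frac{u+\sqrt{u^2+3\gamma(1+\gamma)}}{3\gamma},\qquad \lambda_c=f(x_*)-ux_*>1.\tag{4}
$$

At $u=0$ this is the boundary found in Ref. [9]. The cesium energy scales tabulated there give $\gamma_t\approx0.58$ if $g_{AM}=0$.

***Tunneling gap.*** For $\gamma>\gamma_t$, define the smooth functions

$$
\omega(x)={\rm sgn}(x_*-x)\sqrt{(\lambda_c+ux)^2-f(x)^2},\qquad h(x)=\frac{\omega(x)}{x_*-x}.
$$

Set $\omega_0=\omega(0)$, $\kappa=h(x_*)$, $f_*=f(x_*)$ and $z=\lambda_c-\omega_0$. Two integrals over the barrier enter the result:

$$
\sigma=\frac12\int_0^{x_*}{\rm arcosh}\frac{\lambda_c+ux}{f(x)}\,dx,\qquad
I=\int_0^{x_*}\left[\nu\,\frac{h(0)/h-1}{x}+\frac{\kappa/h-1}{x_*-x}\right]dx.\tag{5}
$$

**Theorem 1.** *Fix $\gamma>\gamma_t$ and a compact interval $\Lambda$ with $\lambda_c$ in its interior. Then $\min_{\lambda\in\Lambda}G=G_N[1+O(\ln N/N)]$, where*

$$
G_N=C_s\,N^{(1+s)/2}e^{-\sigma N},\qquad
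C_s^2=\frac{4x_*}{\pi\sqrt{f_*}}\,(z\kappa)^{3/2}(2\omega_0x_*)^{\nu+1}e^{I}.\tag{6}
$$

*The avoided crossing is centered at*

$$
\lambda_N=\lambda_c+\frac{\mu_s}{N}+O(N^{-2}),\qquad \mu_s=\frac{\nu\omega_0}{x_*}-\kappa-\frac u2.\tag{7}
$$

*For $\lambda-\lambda_N=O(N^{-2})$ one has $G=G_N\sqrt{1+Y^2}\,[1+O(\ln N/N)]$, with $Y=Nx_*(\lambda-\lambda_N)/G_N$.*

For the model of Ref. [9], $u=0$, every constant is elementary. With $\rho=\sqrt{(4+\gamma)/(3+3\gamma)}$,

$$
\begin{gathered}
x_*=\frac{2\gamma-1}{3\gamma},\qquad f_*=\lambda_c=\frac{2(1+\gamma)^{3/2}}{3\sqrt{3\gamma}},\qquad \kappa=\sqrt{\gamma(1+\gamma)},\qquad \omega_0=\rho\kappa x_*,\\
\sigma=\Big[\tfrac12\,{\rm artanh}\,\zeta+\tfrac1\gamma\,{\rm arcoth}\,2\zeta\Big]_{\zeta=\sqrt3\rho/2}^{\zeta=\sqrt3/2},\qquad
e^I=\rho^{2\nu}\Big(\frac{2}{1+\rho}\Big)^{2\nu+2}.
\end{gathered}\tag{8}
$$

A single unpaired atom therefore enlarges the gap by a factor of order $\sqrt N$. It also shifts the crossing by $\omega_0/(Nx_*)$, which is exponentially larger than the width of the crossing. Mean-field theory captures neither effect.

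At the cesium value $\gamma=0.7$ quoted in Ref. [9], Eq. (8) gives $\sigma\approx0.0095$. The tunneling exponent $\sigma N$ is then about $7.6$ for $N=800$ and $95$ for $N=10^4$.

***Critical and tricritical scaling.*** By Eq. (3), the atomic fraction sets in as $(1-\lambda)/[2(\gamma_t-\gamma)]$ for $\gamma<\gamma_t$, and as $\sqrt{(1-\lambda)/(3\alpha)}$ at $\gamma=\gamma_t$. For $\gamma>\gamma_t$ it departs linearly from $x_*$. The exact exponent is thus $1/2$ at the tricritical point and $1$ elsewhere. These values replace the fitted exponents of Ref. [9], which were $0.64$ at the tricritical point and $0.82$ and $0.77$ on either side.

At finite $N$, put $\lambda=1-u/(2N)+r/\ell^2$, with $r$ and $v$ fixed and the following choices.

| Regime | $\ell$ | Coupling | $U(y)$ |
|---|---|---|---|
| Critical | $N^{1/3}$ | fixed $\gamma<\gamma_t$ | $ry+(\gamma_t-\gamma)y^2$ |
| Tricritical | $N^{1/2}$ | $\gamma=\gamma_t+v/\ell$ | $ry-vy^2+\frac{3+4u}{8}y^3$ |

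**Theorem 2.** *For each fixed $j$, $\ell(E_j+\frac12)$ converges to the $j$th eigenvalue of*

$$
-\partial_\xi^2+U(\xi^2/2)\tag{9}
$$

*on functions of parity $(-1)^s$. In the ground state, $\langle\hat a^\dagger\hat a\rangle/\ell\to\langle\xi^2/2\rangle$.*

The gap thus closes as $N^{-1/3}$ on the second-order line and as $N^{-1/2}$ at the tricritical point. The change of order is rounded over a range $|\gamma-\gamma_t|\sim N^{-1/2}$.

***Atom-molecule entanglement.*** Number conservation reduces the entanglement entropy to $S=-\sum_k|\psi_k|^2\ln|\psi_k|^2$, where $\psi_k$ are the ground-state amplitudes [5].

**Theorem 3.** *In the regimes of Theorem 2, $S/\ln N$ tends to $1/3$ (critical) and $1/2$ (tricritical). For fixed $\gamma>\gamma_t$ and $\lambda-\lambda_N=O(N^{-2})$, the ground state is*

$$
\sqrt{1-P}\,|L\rangle+\sqrt P\,|R\rangle+O(\ln N/N),\qquad P=\frac12\Big(1-\frac{Y}{\sqrt{1+Y^2}}\Big).\tag{10}
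$$

*Here $|L\rangle$ contains $O(1)$ free atoms, and $|R\rangle$ is a packet of width of order $\sqrt N$ centered on $Nx_*$ free atoms. The entropy is $S=\frac P2\ln N+O(1)$.*

At $\lambda=\lambda_N$ this establishes the macroscopic cat state anticipated in Ref. [9]. Its atom-number variance is asymptotically $x_*^2N^2/4$. Its entropy, however, is asymptotically only half that of the ordinary mixture $|R\rangle$, and is smaller than on the second-order line. At large $N$, the cat structure is therefore not a source of enhanced atom-molecule entropy.

***Molecular metastability.*** For $1<\lambda<\lambda_c$, the mBEC lies above the ground state by an extensive energy. Consider a quench that starts from the fully associated state $|k=s\rangle$.

**Theorem 4.** *Fix $\gamma>\gamma_t$ and a compact interval $\Lambda\subset(1,\lambda_c)$. There are constants $a,C>0$ such that, for large $N$, the bound $\langle\hat a^\dagger\hat a\rangle(t)\le C$ holds*

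*(i) for every $\lambda\in\Lambda$ and $|t|\le e^{aN}$;*

*(ii) for all $t$, unless $\lambda$ belongs to a subset of $\Lambda$ of measure at most $e^{-aN}$.*

For most detunings, the molecular fraction thus remains $1-O(1/N)$ indefinitely. The exceptional set consists of resonances between levels on the two sides of the barrier. This is the mechanism to which Ref. [9] attributes the dips in the time-averaged molecular fraction at $N=100$.

***Summary & Outlook.*** As cTBR increases, the gap at the transition changes from $N^{-1/3}$, through $N^{-1/2}$, to an exponential with a parity-dependent prefactor. The last law also fixes the detuning accuracy needed to obtain the cat state, which is of order $G_N/(Nx_*)$.

These results concern the closed two-mode system. Losses, spatial nucleation and the mechanical instabilities of extended gases [16] can open decay channels that Eq. (1) omits. It remains to determine how much of the metastability and the parity effect survives them.

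---

# Supplementary Material

Throughout, $c$ and $C$ denote positive constants independent of $N$, $N$ is large, and $\hat k=\hat a^\dagger\hat a$.

## 1. Atom-molecule Hamiltonian and mean-field energy

Equation (2) follows from $\hat b^\dagger\hat a^\dagger\hat a^3=\hat b^\dagger\hat k\hat a^2$ and $\hat b^\dagger\hat b=(N-\hat k)/2$.

Regard $\psi$ as a vector in the Fock space of $\hat a=(\hat q+i\hat p)/\sqrt2$. Then
$$|(\hat p\psi)_{k+1}|^2=\tfrac12\big|\sqrt{k+2}\,\psi_{k+2}-\sqrt{k+1}\,\psi_k\big|^2 .$$
Expanding this square and using $f(1)=0$ gives the exact identity

$$
\langle\psi,K\psi\rangle=\sum_{k=-s}^{N}f(k/N)\,|(\hat p\psi)_{k+1}|^2+\sum_kV_k|\psi_k|^2,\tag{S1}
$$

$$
V_k=Ne(x)-\tfrac12f(x)+\tfrac k2\,[f(x)-f(x-2/N)].\tag{S2}
$$

Sums run in steps of two. The first sum is nonnegative, so $K\ge{\rm diag}(V_k)$. Moreover, $V_k-Ne(x)$ is $O(1)$ away from $x=1$ and $O(\sqrt N)$ everywhere.

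A state of constant amplitude on $\lfloor\sqrt N\rfloor$ sites next to a minimizer of $e$ has energy $N\min e+O(\sqrt N)$. Hence the ground state satisfies $\langle e(\hat k/N)\rangle=\min e+O(N^{-1/2})$, which proves that it concentrates on the minima.

We also have
$$f''=-\tfrac{1+\gamma}4(1-x)^{-3/2}-\tfrac{3\gamma}4(1-x)^{-1/2},$$
so $f''<0$, $f'''<0$ and $e'''>0$. Therefore $e$ has at most one interior local minimum, and it is nondegenerate. In addition, the cubic polynomial in Eq. (3) is a lower bound for $e$. Equation (4) is the solution of $f'(x_*)=u$.

## 2. First-order transition

We follow the two-well strategy of Refs. [14,15] and derive the required estimates directly.

### 2.1 Approximate states in the two wells

Write $\psi_k=w_k\phi_k$, where $w_{2j+s}=\sqrt{(2j+s)!}/(2^jj!)$. Stirling's formula gives $w_k^2=\sqrt{2/\pi}\,k^{\nu-1}[1+O(1/k)]$. In these variables,

$$
\frac{(K\psi)_k}{w_k}=k(\lambda+ux)\phi_k-\frac{k+1+s}2f(x)\phi_{k+2}-\frac{k-s}2f(x-\tfrac2N)\phi_{k-2}.\tag{S3}
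$$

The coefficients are now smooth up to the edge, and the last term vanishes at $k=s$.

Let $\lambda=\lambda_c+\mu/N$ with $\mu$ bounded. Define $D=\lambda_c+ux$, $\theta={\rm arsinh}(\omega/f)$ and $\Theta(x)=\frac12\int_0^x\theta$. Then $fe^{\pm\theta}=D\pm\omega$ and $z=e^{-\theta(0)}$. The function $\Theta$ attains its maximum $\sigma$ at $x_*$.

For $\phi=A(x)e^{-N\Theta}$ with $A$ smooth and positive,

$$
\phi_{k\pm2}/\phi_k=e^{\mp\theta}\big[1+(\pm2A'/A-\theta')/N+O(N^{-2})\big].
$$

The terms of order $N$ in Eq. (S3) cancel. Including the choice $\theta\to-\theta$, we find for $\phi=Ae^{\mp N\Theta}$

$$
\frac{(K\psi)_k}{\psi_k}=\mu x-\frac D2+\frac{xDf'}f\pm\Big[\nu\omega+x\omega'+2x\omega\frac{A'}A\Big]+O(1/N).\tag{S4}
$$

Since $\omega\theta'=u-Df'/f$, the first three terms equal $-\lambda_c/2+(\mu+u/2)x-x\omega\theta'$.

Requiring the leading part of Eq. (S4) to be constant gives a first-order equation for $A$. The coefficient $x\omega$ has simple zeros at $0$ and $x_*$. A smooth positive solution exists at $0$ (upper sign) or at $x_*$ (lower sign) precisely when the constant is, respectively,

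$$
\tilde E_L=-\frac{\lambda_c}2+\nu\omega_0,\qquad \tilde E_R=-\frac{\lambda_c}2+\Big(\mu+\frac u2+\kappa\Big)x_* .\tag{S5}
$$

Thus $\tilde E_R-\tilde E_L=x_*(\mu-\mu_s)$.

Fix $0<\eta<\min(x_*/3,1-x_*)$ so small that $\Theta(\eta)<\sigma/4$ and $\Theta(x_*-\eta)>3\sigma/4$. With $A_L(0)=A_R(x_*)=1$, define

$$
\tilde L_k=w_kA_Le^{-N\Theta}\quad(0\le x\le x_*-\eta),\qquad
\tilde R_k=w_kA_Re^{N(\Theta-\sigma)}\quad(\eta\le x\le x_*+\eta).
$$

Let $T_L$ and $T_R$ be the restrictions of $K$ to these intervals. At each cut we absorb the omitted hopping term, evaluated on $\tilde L$ or $\tilde R$, into the diagonal entry. Then Eq. (S4) holds at every retained site.

The sequence $\tilde L_k^2$ is exponentially decaying and equals $w_k^2z^k\exp[O(k^2/N)]$. The norm of $\tilde R$ follows from Laplace's method with $\theta'(x_*)=-\kappa/f_*$. Up to relative errors $O(1/N)$,

$$
\|\tilde L\|^2=\frac{z^s}{(1-z^2)^{\nu}}=\frac{1}{\sqrt z\,(2\omega_0)^{\nu}},\qquad
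\|\tilde R\|^2=(Nx_*)^{\nu-1}\sqrt{\frac{Nf_*}{\kappa}}.\tag{S6}
$$

### 2.2 Control of the errors

The following lemma is a path estimate of the kind used for reversible Markov chains [17].

**Lemma.** *Let $T$ be a real symmetric tridiagonal matrix with off-diagonal entries $-t_k<0$. Let $F>0$ satisfy $(TF)_k=(\tilde E+r_k)F_k$ with $|r_k|\le\bar r$, and fix a site $k_0$. For a bond $\beta=(k,k+2)$, let $c_\beta=t_kF_kF_{k+2}$, and let $M_\beta$ be the sum of $F^2$ over the sites that $\beta$ separates from $k_0$. Put $\tau=\sum_\beta M_\beta/c_\beta$.*

*(a) $T\ge\tilde E-\bar r$. On vectors vanishing at $k_0$, $T\ge\tilde E-\bar r+1/\tau$.*

*(b) Suppose that $\psi=gF$ solves $T\psi=E\psi$ at all sites on one side of $k_0$, and that $\vartheta=(\bar r+|E-\tilde E|)\tau<1$. Then $|g_k-g_{k_0}|\le|g_{k_0}|\,\vartheta/(1-\vartheta)$ on that side.*

*Proof.* For $\psi=gF$,
$$\langle\psi,(T-\tilde E)\psi\rangle=\sum_\beta c_\beta|\nabla_\beta g|^2+\sum_kr_k|\psi_k|^2 .$$
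If $g_{k_0}=0$, the Cauchy-Schwarz inequality along the path from $k_0$ to $k$ gives $\|\psi\|^2\le\tau\sum_\beta c_\beta|\nabla_\beta g|^2$. This proves (a).

For (b), multiply the eigenvalue equation by $F$ and sum over the sites beyond $\beta$. This gives $c_\beta|\nabla_\beta g|\le(\bar r+|E-\tilde E|)M_\beta\max|g|$. Summing over bonds yields $\max|g-g_{k_0}|\le\vartheta\max|g|$. ∎

In both wells $\bar r=O(1/N)$. We next show that $\tau=O(\ln N)$.

- For $\tilde L$, take $k_0=s$. Here $\theta\ge c$ and $w_{k+2i}^2/w_k^2\le i+1$. Therefore $M_\beta\le C\tilde L_k^2$, while $c_\beta\ge c(k+1)\tilde L_k^2$.
- For $\tilde R$, take $k_0=k_*$, the site nearest $Nx_*$. Since $|\theta|\ge c|x-x_*|$, we have $M_\beta\le C\tilde R_k^2\min(\sqrt N,N/|k-k_*|)$, while $c_\beta\ge cN\tilde R_k^2$.

Choose a smooth partition $\chi_L^2+\chi_R^2+\chi_\infty^2=1$, with supports in $x<2x_*/3$, in $x_*/3<x<x_*+\eta$, and in $x>x_*+\eta/2$. The only nonzero entries of $K-\sum_i\chi_iK\chi_i$ are $-\frac12t_k\sum_i(\nabla\chi_i)^2$. Hence, in operator norm,

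$$
K=\chi_LT_L\chi_L+\chi_RT_R\chi_R+\chi_\infty K\chi_\infty+O(1/N),\tag{S7}
$$

and Eq. (S1) gives $\chi_\infty K\chi_\infty\ge cN\chi_\infty^2$.

Smoothly truncated versions of $\tilde L$ and $\tilde R$ give $E_0\le\min(\tilde E_L,\tilde E_R)+C/N$. Now apply part (a) and the min-max principle to vectors that vanish at the center of the lower well, or at both centers. This gives

$$
G\ge\min\Big(\frac c{\ln N},\,x_*|\mu-\mu_s|\Big)-\frac CN,\qquad E_2\ge\min(\tilde E_L,\tilde E_R)+\frac c{\ln N}.\tag{S8}
$$

For bounded $\mu$, it therefore suffices to study $\mu-\mu_s=O(1/N)$. In this window we keep $\tilde L$, $\tilde R$ and the end corrections fixed at their values for $\mu=\mu_s$. The bound $\bar r=O(1/N)$ still holds, with the common energy $\tilde E=\tilde E_L$.

Let $L$ be the normalized positive ground state of $T_L$, with energy $E_L$. The lemma gives $E_L=\tilde E+O(1/N)$ and

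$$
L_k=\frac{\tilde L_k}{\|\tilde L\|}\,[1+O(\ln N/N)].\tag{S9}
$$

Let $R$ and $E_R$ be the corresponding quantities for $K$ restricted to all $x\ge\eta$, with the same left end correction as $T_R$. Localizing as in Eq. (S7) gives $E_R=\tilde E+O(1/N)$ and a gap of at least $c/\ln N$. The truncated and normalized $\tilde R$ has residual $O(1/N)$, so it differs from $R$ by $O(\ln N/N)$ in norm.

By part (b), $R_k/\tilde R_k$ is constant on $\eta\le x\le x_*$, up to a relative error $O(\ln N/N)$. These sites carry a nonvanishing fraction of the norm, which fixes the constant. Thus the analogue of Eq. (S9) holds for $R$ on this interval.

### 2.3 Tunneling amplitude

For a bond near $x=x_*/2$, define $W=t_k(L_kR_{k+2}-L_{k+2}R_k)$. The pointwise estimates give

$$
W=\sqrt{\frac2\pi}\,N^\nu\,\frac{x^\nu\omega A_LA_R}{\|\tilde L\|\,\|\tilde R\|}\,e^{-\sigma N}\,[1+O(\ln N/N)].
$$

Subtracting the two versions of Eq. (S4) at $\mu=\mu_s$ shows that $x^\nu\omega A_LA_R$ is independent of $x$. We evaluate it as $x\to x_*$. The equation for $A_L$ reads

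$$
(\ln A_L^2)'=\nu\,\frac{h(0)/h-1}x+\frac\kappa\omega+\theta'-\frac{\omega'}\omega .
$$

Integration gives $(\omega A_L)^2\to\omega_0\kappa x_*ze^I$. Together with Eq. (S6), this yields $2W=G_N[1+O(\ln N/N)]$.

### 2.4 Avoided crossing

Extend $L$ and $R$ by zero, and put $d=E_R-E_L$ and $\varrho=e^{-2\sigma N/3}$. By the choice of $\eta$, their amplitudes at the cuts are $O(\varrho)$. So are the residuals $(K-E_L)L$ and $(K-E_R)R$, which are supported at the cuts. Also, $\sum_kL_kR_k\le N^Ce^{-\sigma N}$.

Summation by parts gives
$$\langle R,(K-E_L)L\rangle=-W+d\sum_{k'>k}L_{k'}R_{k'} .$$
After orthonormalization, the compression of $K-E_L$ to ${\rm span}(L,R)$ is

$$
\begin{pmatrix}0&-W\\-W&d\end{pmatrix}+O\big(\varrho^2+|d|N^Ce^{-\sigma N}\big).\tag{S10}
$$

This block couples to its orthogonal complement with norm $O(\varrho)$. By Eq. (S8) and Weyl's inequality, the complementary block lies at least $c/\ln N$ higher. Eliminating it by a Schur complement changes Eq. (S10) by $O(\varrho^2\ln N)$. All these errors are exponentially small relative to $\sqrt{d^2+4W^2}$, which therefore equals $G$ up to an exponentially small relative error.

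The Hellmann-Feynman theorem gives
$$\partial_\lambda d=\langle\hat k\rangle_R-\langle\hat k\rangle_L=Nx_*+O(\ln N).$$
Since $d=O(1/N)$ at $\mu=\mu_s$, it vanishes at a point $\lambda_N$ satisfying Eq. (7). Diagonalizing Eq. (S10) gives the line shape in Theorem 1 and the state (10).

### 2.5 Remaining detunings

We finally exclude a smaller gap at $\lambda\in\Lambda$ with $|\lambda-\lambda_c|\ge\mu_0/N$, where $\mu_0$ is a large constant. We use $K(\lambda)=K(\lambda_c)+(\lambda-\lambda_c)\hat k$ and $K(\lambda_c)\ge-C$.

For $\lambda>\lambda_c$, construct $\tilde L$ with $D=\lambda+ux$, $\mu=0$ and $\omega=\sqrt{D^2-f^2}$. Its energy is bounded uniformly on $\Lambda$. The other two blocks in Eq. (S7) are at least $\mu_0x_*/3-C$.

For $\lambda<\lambda_c$, let $x_\lambda\ge x_*$ be the nondegenerate global minimizer of $e$. Its value satisfies $e_\lambda\le-x_*(\lambda_c-\lambda)$. Equation (S4) applies to $K-Ne_\lambda$ with $D=\lambda+ux-e_\lambda/x$ and $\mu=0$, because $D-f=(e-e_\lambda)/x$ has a double zero at $x_\lambda$. Construct $\tilde R$ around $x_\lambda$, and move the outer cutoff slightly beyond $x_\lambda$. The energy of this state is $Ne_\lambda+O(1)$. The $\chi_L$ block is at least
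$$-C-\tfrac23Nx_*(\lambda_c-\lambda)\ \ge\ Ne_\lambda+\mu_0x_*/3-C ,$$
and the outer block is at least $Ne_\lambda+cN$.

In both cases, part (a) gives $G\ge c/\ln N$ uniformly on $\Lambda$ once $\mu_0$ is large. This completes the proof of Theorem 1. ∎

### 2.6 Closed forms

For $u=0$, put $b=(4+\gamma)/(3\gamma)$ and $B=b+x_*=(1+\gamma)/\gamma$. Then

$$
\lambda_c^2-f^2=\gamma^2(x_*-x)^2(x+b).
$$

Hence $h=\gamma\sqrt{x+b}$ and $\rho=\sqrt{b/B}$. Using $\sqrt{x+b}$ as the integration variable gives
$$I=2\nu\ln\frac{2\rho}{1+\rho}+2\ln\frac2{1+\rho}.$$

For $\sigma$, integrate by parts and substitute $x+b=4B\zeta^2/3$:

$$
\sigma=\frac{3\lambda_c}4\int_0^{x_*}\frac{x\,dx}{(1+\gamma x)(1-x)\sqrt{x+b}}
=\int_{\sqrt3\rho/2}^{\sqrt3/2}\Big[\frac1{2(1-\zeta^2)}-\frac2{\gamma(4\zeta^2-1)}\Big]d\zeta .
$$

This is Eq. (8).

## 3. Energy spectra at the critical and tricritical points

Rescale unitarily by $\hat q=\sqrt\ell\,\xi$. Then

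$$
\hat y\equiv\frac{\hat k}\ell=\frac{\xi^2}2-\frac{\partial_\xi^2}{2\ell^2}-\frac1{2\ell}.
$$

On Schwartz functions, $\hat y\to\xi^2/2$. These functions form a core, so bounded continuous functions of $\hat y$ converge strongly.

By Eq. (S1), the quadratic form of $\ell(K+\frac12)$ is

$$
\mathcal Q_N(\psi)=\big\|f\big((\hat k-1)/N\big)^{1/2}\,\partial_\xi\psi\big\|^2+\langle\psi,U_N(\hat y)\psi\rangle,\qquad U_N(k/\ell)=\ell\,(V_k+\tfrac12).
$$

We set $f=0$ beyond $x=1$. For $x\le\frac12$, Eq. (S2) gives
$$V_k+\tfrac12=Ne(x)+\tfrac12(\gamma-\tfrac12)x+O(x^2+x/N).$$
Hence $U_N\to U$ locally uniformly. The cubic lower bound on $e$ and Eq. (S2) also give

$$
cy^2-C\le U_N(y)\le C(1+y^3),\qquad U_N\ge cN\ell\quad\text{for }x\ge\tfrac12 .
$$

For $x\le\frac34$ we have $f\ge c$. The remaining part of $\|\partial_\xi\psi\|^2$ is at most $CN\ell$ times the weight of $\psi$ on $x\ge\frac12$, so the potential controls it. For normalized $\psi$, it follows that

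$$
\mathcal Q_N(\psi)+C\ge c\big(\|\partial_\xi\psi\|^2+\|\hat y\psi\|^2\big).\tag{S11}
$$

Since $\xi^2\le2\hat y+1/\ell$, sequences of bounded energy are precompact in $L^2(\mathbb R)$.

*Lower bound.* Along a convergent subsequence, $\partial_\xi\psi_N$ converges weakly, while the bounded factor $f^{1/2}$ tends strongly to $1$. Therefore the kinetic term is lower semicontinuous. For the potential term, replace $U_N$ by $\min(U_N,M)$, pass to the limit, and let $M\to\infty$. Thus $\liminf\mathcal Q_N(\psi_N)$ is at least the form of Eq. (9) evaluated on the limit.

*Upper bound.* For a Schwartz function of parity $(-1)^s$, each moment of $\hat y$ is bounded uniformly in $N$. Projection onto $k\le N$ therefore changes it, and its derivative, by less than any inverse power of $N$. The bound $|U_N|\le C(1+y^3)$ then gives convergence of $\mathcal Q_N$ on the projected function.

The min-max principle now yields convergence of each eigenvalue. The limiting ground state is simple, so the ground states converge as well. Equation (S11) bounds $\langle\hat y^2\rangle$, which gives convergence of $\langle\hat y\rangle$. This proves Theorem 2. ∎

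## 4. Von Neumann entropy

In the regimes of Theorem 2, $\langle\hat k\rangle\le C\ell$. Comparison with a geometric distribution gives $S\le\ln\ell+C$.

For the lower bound, the formula for $\hat p\psi$ gives, for $k\ge1$,
$$|\psi_{k+2}-\psi_k|^2\le C\big(|(\hat p\psi)_{k+1}|^2/k+|\psi_k|^2/k^2\big).$$
By Eq. (S11), $\|\hat p\psi\|^2\le C/\ell$. For fixed $\epsilon>0$ we therefore have $\sum_{k\ge\epsilon\ell}|\psi_{k+2}-\psi_k|^2\le C_\epsilon/\ell^2$. Telescoping $|\psi_k|^2$ and applying the Cauchy-Schwarz inequality gives $|\psi_k|^2\le C_\epsilon/\ell$ for $k\ge\epsilon\ell$. Hence
$$S\ge{\rm Prob}(k\ge\epsilon\ell)\,\ln(\ell/C_\epsilon).$$
By Sec. 3, this probability tends to one as $N\to\infty$ and then $\epsilon\to0$. Thus $S/\ln\ell\to1$.

On the first-order line, the normalized distribution $\tilde L_k^2$ has entropy $O(1)$. For the other well,
$$-\ln\big(\tilde R_k^2/\|\tilde R\|^2\big)=\tfrac12\ln N+O\big(1+N(x-x_*)^2\big),$$
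so its entropy is $\frac12\ln N+O(1)$. Mixing two distributions adds between $0$ and $\ln2$ to their weighted mean entropy. The ground-state distribution differs from this mixture by $O(\ln N/N)$ in total variation. By Fannes' inequality [18], that changes the entropy by $O(\ln^2N/N)$. This proves Theorem 3. ∎

## 5. Stability of the molecular condensate

Since $\min\Lambda>1$, we can choose $x_0<\frac14$ such that $\lambda+ux\ge(1+3c)f(x)$ on $[0,2x_0]$ for all $\lambda\in\Lambda$. Let $Q_<$ and $Q_>$ project onto $x\le x_0$ and $x>x_0$. Let $K_<$ and $K_>$ be the corresponding diagonal blocks of $K$. Equation (S1) gives

$$
\hat k\le C\,(K+C+NQ_>).\tag{S12}
$$

The conserved energy is $O(1)$. It therefore suffices to prove $\|Q_>\psi(t)\|=O(1/N)$.

Fix a small $\epsilon>0$, and let $\Psi$ be a normalized eigenvector of $K$ with $|E|\le\epsilon N$. On $x_0/2\le x\le2x_0$ we have $K_{kk}-E\ge(1+c)(t_k+t_{k-2})$. It follows that $|\Psi_k|\le(1+c)^{-1}\max|\Psi_{k\pm2}|$. Iteration shows that $\Psi$ is exponentially small at the cut. Thus, for some $a>0$,

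$$
\|(K_<-E)Q_<\Psi\|\le e^{-3aN},\qquad \|(K_>-E)Q_>\Psi\|\le e^{-3aN}.\tag{S13}
$$

Because $\|K|s\rangle\|=O(1)$, the component of $|s\rangle$ with $|E|>\epsilon N$ has norm $O(1/N)$. Let $\psi'(t)$ be the evolution of the remaining component.

*(i)* By Eq. (S13), $Q_>\psi'$ evolves under $K_>$ with a source of norm at most $Ne^{-3aN}$. Duhamel's formula gives
$$\|Q_>\psi'(t)\|\le C/N+|t|Ne^{-3aN},$$
which is $O(1/N)$ for $|t|\le e^{aN}$.

*(ii)* Call $\lambda$ resonant if an eigenvalue of $K_<$ below $2\epsilon N$ lies within $e^{-2aN}$ of an eigenvalue of $K_>$. If $\lambda$ is not resonant, every $E$ with $|E|\le\epsilon N$ is at distance at least $\frac12e^{-2aN}$ from one of the two spectra. Equation (S13) then gives $\|Q_<\Psi\|\,\|Q_>\Psi\|\le2e^{-aN}$. Since $|\langle\Psi|s\rangle|\le\|Q_<\Psi\|$,

$$
\sup_t\|Q_>\psi'(t)\|\le\sum_\Psi\|Q_<\Psi\|\,\|Q_>\Psi\|\le2Ne^{-aN}.
$$

It remains to measure the resonant set. The eigenvalues of both blocks are simple and increase with $\lambda$ at the rate $\langle\hat k\rangle$. For $K_>$ this rate is at least $Nx_0$. An eigenvalue of $K_<$ lies below $2\epsilon N$ on an interval of $\lambda$. On that interval, Eq. (S12) bounds its rate by $Nx_0/2$, provided $\epsilon$ is small.

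Each pair of levels is therefore resonant on a set of measure at most $4e^{-2aN}/(Nx_0)$. There are at most $N^2$ pairs, so the total measure is below $e^{-aN}$ for large $N$. This proves Theorem 4. ∎
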